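\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGm}{\mathrm{B}{\mathbb G}_m}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\Sus}{\Sigma_{\T}^{\infty}}
\newcommand{\Om}{\Omega_{\T}^{\infty}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

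\title{The Motivic Segal-Becker Theorem via Projective Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshua and Pelaez proved a motivic form of the Segal-Becker theorem: the map $\rmQ(\BGm)\to\BGL_\infty$ is surjective on homotopy classes of maps from compact motivic spaces, once the exponential characteristic of the base field is inverted. We deduce this from the projective bundle theorem by taking the trace of a companion matrix. The argument works over every field with no prime inverted, and it also shows that the map has a section.
\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction
\vskip .2cm
2. The motivic Segal-Becker theorem
\vskip .2cm
3. The motivic transfer associated to a projective bundle

\section{\bf Introduction}

Segal \cite{Seg} proved that $\mathrm{BU}$ is a direct factor of $\rmQ({\mathbb C}\PP^\infty)$. Becker \cite{Beck} gave a second proof, using the transfer, which covers real K-theory as well. Joshua and Pelaez \cite{JP} carried Becker's argument into motivic homotopy theory and obtained a surjectivity theorem for algebraic K-theory. This paper gives a short proof of their theorem, in a stronger form.

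\vskip .2cm
Let $k$ be a field, let $\T=(\PP^1,\infty)$, and put $\rmQ=\Om\Sus$. Let $\K$ be the motivic spectrum representing algebraic K-theory, so that $\Om\K\simeq\Z\times\BGL_\infty$. The standard inclusion $\GL_1\subset\GL_\infty$ induces a map $\iota:\BGm\to\BGL_\infty=\{0\}\times\BGL_\infty$. We write $\ell:\Sus\BGm\to\K$ for its adjoint, and consider
\begin{equation}\label{lambda}
\lambda:\rmQ(\BGm)\xrightarrow{\ \Om\ell\ }\Z\times\BGL_\infty\xrightarrow{\ pr\ }\BGL_\infty .
\end{equation}

\begin{theorem}[The motivic Segal-Becker theorem]\label{main}
Let $k$ be any field.
\begin{enumerate}[\rm(i)]
\item For every compact object $X$ of the unstable pointed motivic homotopy category, the map
\[\lambda_*:[X,\rmQ(\BGm)]\to[X,\BGL_\infty]\]
is surjective.
\item The map $\lambda$ has a section in that category. Hence $\lambda_*$ is surjective for every pointed motivic space $X$, with a set-theoretic section natural in $X$. If $k$ has characteristic $p>0$, the same is true after inverting $p$.
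\end{enumerate}
\end{theorem}

\begin{remarks}
1. The result of \cite[Theorem 1.1]{JP} is statement (i) in characteristic $0$, and statement (i) with $p$ inverted over perfect fields of characteristic $p$. Split surjectivity and the case of non-compact $X$ are left open in \cite[Remarks 1.2]{JP}.
\vskip .1cm\noindent
2. The map \eqref{lambda} is the one studied in \cite{JP}. There $\BGL_\infty$ is identified with $\Om f_1\K$, where the canonical map $f_1\K\to\K$ induces the inclusion of the rank $0$ component, and $\lambda$ is $\Om\ell'$ for the map $\ell':\Sus\BGm\to f_1\K$ adjoint to $\iota$. The composite of $\ell'$ with $f_1\K\to\K$ is $\ell$, so the two definitions agree. We make no other use of $f_1\K$.
\end{remarks}

The only earlier proof known to us is that of \cite{JP}, which uses two transfers. The first passes from $\GL_n$ to the normalizer $\mathrm{N(T)}$ of a maximal torus. It needs duality for the non-proper variety $\GL_n/\mathrm{N(T)}$, which is the reason $p$ is inverted. It also needs Morel's computation of the endomorphisms of the motivic sphere, and the theorem that the Euler characteristic of $\GL_n/\mathrm{N(T)}$ is a unit in the Grothendieck-Witt ring. The second transfer, for a finite \'etale cover, is built from Voevodsky's collapse map, and is evaluated by comparing it with Gysin maps and then with direct images of coherent sheaves. None of these results is needed below.

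\vskip .2cm
{\it Here is an outline of the proof.} For a vector bundle $E$ on $B$, the projective bundle $\PP(E)$ is dualizable over $B$, since locally it is built from finitely many cells. It therefore has a transfer. By formal properties of duality, this transfer sends $x\in K_0(\PP(E))$ to the trace of multiplication by $x$ on the free $K_0(B)$-module $K_0(\PP(E))$. For $x=[\cO(-1)]$ the matrix is a companion matrix, and its trace is $[E]$. Thus every vector bundle is the transfer of a line bundle, which gives (i). For (ii), cyclic invariance of the trace shows that the construction does not change when a trivial line is added to $E$. Section 2 reduces the theorem to these two statements, and section 3 proves them.

\vskip .2cm
The idea of transferring the tautological line bundle along a projective bundle comes from topology and from explicit Brauer induction: see Kono \cite{Kon}, Symonds \cite{Sym} and Crabb \cite{Cr}, and see Schwede \cite{Sch} for the history and a global equivariant refinement. The definition of the transfer by duality is due to Becker and Gottlieb \cite{BG} and to Dold and Puppe \cite{DP}. Its motivic form over a base scheme appears in \cite{Ho} and \cite{Lev}, and the local verification of dualizability in \cite{Lev}. That the transfer computes traces of multiplication operators is known in rational cohomology: see Randal-Williams \cite[\S 2, especially Lemma 2.3]{RW}. What we add is the observation that this principle evaluates the motivic transfer in K-theory with no Gysin maps, together with the stabilization argument that produces the section.

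\subsection{Terminology and standard facts}
Schemes are smooth and quasi-projective over $k$. Brackets denote morphisms in the unstable pointed or the stable motivic homotopy category, according to their arguments. We write $\PP(E)$ for the bundle of lines in $E$, and $\cO(-1)$ for its tautological line subbundle. We use the following foundational results.

\begin{enumerate}[\rm(A)]
\item (See \cite{MV}, \cite[Part 1]{CD}.) The motivic stable homotopy category $\SH(B)$ of a scheme $B$ is a closed symmetric monoidal triangulated category, with unit $\one$. It is generated by the objects $S^{i,j}\wedge\Sus Y_+$ with $Y$ smooth over $B$ and $i,j\in\Z$. Pull-back functors are symmetric monoidal and commute with $\Sus$. Restriction to an open subscheme commutes with the internal $\Hom$, and isomorphisms are detected on open covers. For $A\in\SH(k)$ with pull-back $A_B\in\SH(B)$, and $Y$ smooth over $B$, there is a natural adjunction isomorphism
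\begin{equation}\label{adj}
[\Sus Y_+,A_B]_{\SH(B)}\cong[\Sus Y_+,A]_{\SH(k)},
\end{equation}
compatible with base change in $B$. Finally, $\PP^m/\PP^{m-1}\simeq\T^{\wedge m}$.

\item (See \cite[\S 4, Theorem 3.13]{MV}, \cite{PPR}.) The spectrum $\K$ is a commutative monoid in $\SH(k)$, and $[\Sus Y_+,\K]\cong K_0(Y)$ as rings, naturally in $Y$.

\item (The projective bundle theorem; see \cite[\S 8]{Qu}, \cite[Theorem 2.1.13]{Deg}.) Let $E$ be a vector bundle of rank $n$ on $Y$, and put $\xi=[\cO(-1)]$. Then $\K^{*,*}(\PP(E))$ is a free $\K^{*,*}(Y)$-module on $1,\xi,\dots,\xi^{n-1}$. The Koszul complex of the nowhere vanishing section of $E\otimes\cO(1)$ gives the relation
\begin{equation}\label{relation}
\xi^n=[E]\,\xi^{n-1}-[\Lambda^2E]\,\xi^{n-2}+\cdots+(-1)^{n-1}[\Lambda^nE].
\end{equation}
\end{enumerate}

\subsection{Geometric classifying spaces}
Let $e_1,e_2,\dots$ be the standard basis of $\A^\infty=\bigcup_N\A^N$. Our model for $\BGm$ is the space $\PP^\infty$ of lines in $\A^\infty$, pointed by $\langle e_1\rangle$. Let $\Gr_n$ be the Grassmannian of $n$-planes in $\A^{2n}$, with tautological subbundle $E_n\subset\cO^{2n}$. Embed $\Gr_n$ in $\Gr_{n+1}$ by $H\mapsto H\oplus\langle e_{2n+1}\rangle$, and take $\Gr_0$ as the base point. The colimit, which is also the homotopy colimit, is $\BGL_\infty$. Under (B), the inclusion
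\[u_n:\Gr_n\to\BGL_\infty=\{0\}\times\BGL_\infty\]
represents $[E_n]-n$, and $\ell$ restricts to $[\cO(-1)]-1$ on each $\PP^N$.

\section{\bf The motivic Segal-Becker theorem: proof of Theorem \ref{main}}

\subsection{Base points}\label{base}
Let $B$ be a pointed scheme. The maps $r:B_+\to B$ and $B_+\to S^0$ induce an isomorphism $\Sus B_+\cong\Sus B\oplus\one$. Let $a:\Sus B\to\Sus B_+$ be the inclusion of the first summand. It is natural for pointed maps, and $\Sus r\circ a=id$.

\subsection{Reduction to vector bundles}
By an {\it embedded bundle} on $B$ we mean a subbundle $E\subset\cO_B^N$ of constant positive rank. We identify it with its image in $\cO_B^{N+1}$. The next proposition is proved in section 3.

\begin{proposition}\label{key}
To each embedded bundle $E\subset\cO_B^N$ one can assign a map $\theta(E):\Sus B_+\to\Sus\PP^\infty$ in $\SH(k)$, in such a way that:
\begin{enumerate}[\rm(i)]
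\item $\ell\circ\theta(E)=[E]-\operatorname{rank}E$ in $K_0(B)$;
\item $\theta(f^*E)=\theta(E)\circ\Sus f_+$ for every morphism $f:B'\to B$;
\item $\theta(E\oplus\cO e_{N+1})=\theta(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{main}]
(i) For $n\geq1$, let $s_n:\Gr_n\to\rmQ(\PP^\infty)$ be adjoint to $\theta(E_n)\circ a$. By Proposition \ref{key}(i), $\ell\circ\theta(E_n)$ is the class $[E_n]-n$, so it is adjoint to $u_n\circ r$. Composing with $a$ gives
\begin{equation}\label{lift}
\lambda\circ s_n=u_n .
\end{equation}
A map from a compact object to $\BGL_\infty$ factors through some $u_n$, and hence through $\lambda$.

\vskip .1cm
(ii) The restriction of $E_{n+1}$ to $\Gr_n$ is $E_n\oplus\cO e_{2n+1}$. By Proposition \ref{key}(ii), (iii) and the naturality of $a$, the class $s_{n+1}$ restricts to $s_n$. Since $\BGL_\infty$ is the homotopy colimit of the sequence $\{\Gr_n\}$, there is a map $s:\BGL_\infty\to\rmQ(\PP^\infty)$ with $s\circ u_n=s_n$ for all $n$.

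By \eqref{lift}, $\lambda s$ induces the identity on $[X,\BGL_\infty]$ for every compact $X$. Taking $X=S^i\wedge Y_+$ with $Y$ a scheme, we see that it induces the identity on all $\A^1$-homotopy sheaves. The space $\BGL_\infty$ is $\A^1$-connected, because classes of rank $0$ in $K_0$ vanish locally. So $\lambda s$ is an isomorphism, and $s\circ(\lambda s)^{-1}$ is a section of $\lambda$.

Every functor preserves sections. In particular $\lambda$ still has a section after the localization that inverts $p$, so that $\lambda_*$ is surjective for every object of the localized category. (If one instead inverts $p$ in the groups of homotopy classes, surjectivity is preserved because $-\otimes\Z[p^{-1}]$ is exact.)
\end{proof}

\section{\bf The motivic transfer associated to a projective bundle}

Fix an embedded bundle $E\subset\cO_B^N$ of rank $n$. We work in $\SH(B)$, and put
\[P=\PP(E),\qquad M=\Sus P_+,\qquad C=(\Sus\PP^\infty)_B,\qquad h(A)=[A,\K_B].\]
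By \eqref{adj} and (B), $h(\one)=K_0(B)$ and $h(M)=K_0(P)$. The multiplication of $\K$ gives natural products $\times:h(A)\otimes h(A')\to h(A\wedge A')$, which are associative, commutative and unital. The diagonal $P\to P\times_BP$ gives a map $\Delta:M\to M\wedge M$, and $\Delta^*(x\times y)=xy$ for $x,y\in K_0(P)$.

\subsection{The definition of the transfer}

\begin{proposition}\label{dual}
\begin{enumerate}[\rm(i)]
\item The object $M$ is dualizable.
\item For every $A\in\SH(B)$, each element of $h(A\wedge M)$ has a unique expression $\sum_{i=0}^{n-1}\alpha_i\times\xi^i$ with $\alpha_i\in h(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We must show that $\Hom(M,\one)\wedge A\to\Hom(M,A)$ is an isomorphism for all $A$. By (A) this is local on $B$, so we may assume that $P=B\times\PP^{n-1}$. Then $M$ is an iterated extension of the objects $\T^{\wedge m}$, $0\leq m<n$. These are invertible, hence dualizable, and both sides of the map are exact in $M$.

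(ii) The classes $\xi^i$ define a map $\K_B^{\oplus n}\to\Hom(M,\K_B)$, and the claim is that $[A,-]$ takes it to a bijection. For $A=S^{i,j}\wedge\Sus Y_+$ this is (C), applied to the pull-back of $E$ to $Y$. These objects generate $\SH(B)$, so the map is an isomorphism.
\end{proof}

Let $M^\vee$ be the dual of $M$, with coevaluation $\eta:\one\to M\wedge M^\vee$ and evaluation $\epsilon:M^\vee\wedge M\to\one$. Thus
\begin{equation}\label{triangle}
(1\wedge\epsilon)\circ(\eta\wedge1)=id_M .
\end{equation}
Let $\bar\eta:\one\to M^\vee\wedge M$ be $\eta$ followed by the symmetry. As in \cite{DP} and \cite{PS}, the {\it trace} of a map $d:M\to M\wedge A$ is the composite
\[\Tr(d):\one\xrightarrow{\ \bar\eta\ }M^\vee\wedge M\xrightarrow{\ 1\wedge d\ }M^\vee\wedge M\wedge A\xrightarrow{\ \epsilon\wedge1\ }A .\]
It does not depend on the choice of dual, and it is preserved by symmetric monoidal functors.

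\begin{definition}\label{def}
The {\it transfer} is $\tau=\Tr(\Delta):\one\to M$. A line in $E$ is a line in $\A^N$, so there is a morphism $c:P\to\PP^{N-1}\subset\PP^\infty$. We also write $c:M\to C$ for the induced map, and put
\[d_E=(1\wedge c)\circ\Delta:M\to M\wedge C.\]
We define $\theta(E)$ to be the map that corresponds under \eqref{adj} to
\[c\circ\tau=\Tr(d_E):\one\to C .\]
\end{definition}

\subsection{The transfer on Grothendieck groups}

\begin{theorem}\label{trace}
For $x\in K_0(P)$, the class $\tau^*(x)\in K_0(B)$ is the trace of multiplication by $x$ on the free $K_0(B)$-module $K_0(P)$. In particular,
\[\tau^*(1)=n\qquad\text{and}\qquad\tau^*(\xi)=[E].\]
\end{theorem}

\begin{proof}
By Proposition \ref{dual}(ii) we can write $\epsilon^*(1)=\sum_{i=0}^{n-1}\alpha_i\times\xi^i$ with $\alpha_i\in h(M^\vee)$. For $y\in K_0(P)$, put $\varphi_i(y)=\eta^*(y\times\alpha_i)\in K_0(B)$. By \eqref{triangle},
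\[y=(\eta\wedge1)^*\big(y\times\epsilon^*(1)\big)=\sum_i\varphi_i(y)\,\xi^i .\]
So $\varphi_i(y)$ is the $i$-th coordinate of $y$ in the basis $1,\xi,\dots,\xi^{n-1}$. The definition of $\tau$ now gives
\[\tau^*(x)=\bar\eta^*(1\wedge\Delta)^*\Big(\sum_i\alpha_i\times\xi^i\times x\Big)=\sum_i\bar\eta^*(\alpha_i\times\xi^ix)=\sum_i\varphi_i(\xi^ix),\]
which is the trace of multiplication by $x$.

For $x=1$ the sum is $n$. For $x=\xi$, the terms $\varphi_i(\xi^{i+1})$ with $i<n-1$ vanish, and $\varphi_{n-1}(\xi^n)=[E]$ by \eqref{relation}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}(i) and (ii)]
The morphism $c$ pulls $\cO(-1)$ back to $\cO(-1)$. Hence $\ell\circ\theta(E)=\tau^*(\xi-1)=[E]-n$, which is (i). The symmetric monoidal functor $f^*:\SH(B)\to\SH(B')$ takes $d_E$ to $d_{f^*E}$ and preserves traces, which gives (ii).
\end{proof}

The proof of Theorem \ref{main}(i) is now complete. What remains is needed only for the section.

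\subsection{Adding a trivial line}
We recall the cyclic invariance of the trace (see \cite{PS}). If $M'$ is also dualizable, then for any maps $v:M\to M'$ and $w:M'\to M\wedge C$ one has
\begin{equation}\label{cyclic}
\Tr(w\circ v)=\Tr\big((v\wedge1)\circ w\big).
\end{equation}
Indeed, let $\bar\eta'$ and $\epsilon'$ be the duality maps of $M'$. The dual of $v$ satisfies $(1\wedge v)\bar\eta=(v^\vee\wedge1)\bar\eta'$ and $\epsilon'(1\wedge v)=\epsilon(v^\vee\wedge1)$. So both sides of \eqref{cyclic} are equal to $(\epsilon\wedge1)(v^\vee\wedge w)\bar\eta'$.

\begin{proof}[\bf Proof of Proposition \ref{key}(iii)]
Put $E'=E\oplus\cO e_{N+1}$, and define $P'$, $M'$ and $c'$ from $E'$ as above. Let $W\subset\PP^\infty$ be the open subspace where the sum of the homogeneous coordinates is nonzero. It contains every point $\langle e_i\rangle$, including the base point. It is an increasing union of affine spaces, and so is $\A^1$-contractible. We may therefore use the quotient sheaf $\PP^\infty/W$ in place of $\PP^\infty$ in the definition of $C$.

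Let $j:U\to P'$ be the inclusion of the complement of the section $\PP(\cO e_{N+1})$. Projection to $E$ makes $U$ the total space of a line bundle over $P$, whose zero section $z:P\to U$ is the evident inclusion. Thus $z$ is an $\A^1$-equivalence over $B$. The open subscheme $V=(c')^{-1}(W)$ contains $\PP(\cO e_{N+1})$, so $P'=U\cup V$.

Define a map of pointed sheaves over $B$ by
\[g:P'_+\to U_+\wedge(\PP^\infty/W)_B,\qquad
g(x)=\begin{cases}x\wedge c'(x)&\text{on }U,\\ *&\text{on }V.\end{cases}\]
The two formulas agree on $U\cap V$, because $c'(V)\subset W$. We have
\[g\circ j\circ z=(z\wedge1)\circ d_E\qquad\text{and}\qquad(j\wedge1)\circ g=d_{E'} .\]
The first identity holds because $c'$ restricts to $c$ on $P$. In the second, both sides are $x\mapsto x\wedge c'(x)$ on $U$, and both are the base point on $V$.

Now pass to $\SH(B)$, where $z$ is invertible, and put
\[v=j\circ z:M\to M',\qquad w=(z^{-1}\wedge1)\circ g:M'\to M\wedge C.\]
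The two identities become $w\circ v=d_E$ and $(v\wedge1)\circ w=d_{E'}$. By \eqref{cyclic}, $\Tr(d_E)=\Tr(d_{E'})$, that is, $\theta(E)=\theta(E')$.
\end{proof}

\end{document}
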